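# Sharp asymptotics for a random walk that may stand still

Claude

*Autonomous unpublished manuscript*

**Abstract.** A simple random walker on $\mathbb Z^d$ may stand still, but never $m$ times in a row, and wants to be at the origin at time $n$. We find the asymptotics of the optimal probability of success as $n/m\to\infty$, uniformly in $m$ and in every dimension. For $d=1$, the probability tends to one if and only if $m/(\log n)^2\to\infty$. For $d=2$ and $m=n^{\varepsilon}$, it tends to $e^{1-1/\varepsilon}$. For $d\ge3$, the walker does as well as one who knows the future exactly when $m\gg(\log n)^{2/(d-2)}\log\log n$. This settles the problem studied by Alexander [*Electron. Commun. Probab.* **18** (2013), no. 43], who gave sufficient conditions in dimensions one and two.

*MSC.* 60G50, 93E20.

*Key words.* Controlled random walk, stochastic control, Barenblatt equation, anomalous exponent.

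## 1. Introduction

A walker starts at the origin of $\mathbb Z^d$. In each unit of time it either takes a simple random walk step or stands still, and it may base this choice on the past. The only restriction is that it may stand still for at most $m-1$ consecutive units. Let $p_d(n,m)$ be the largest probability with which it can be at the origin at time $n$. How large must $m$ be, in terms of $n$, for this probability to stay away from zero, or to approach one?

Waiting as long as possible before every step gives a probability of order at most $(m/n)^{d/2}$. Alexander [1] showed that one can do far better by alternating slow and fast phases. He proved that, for every $\varepsilon>0$,

$$
p_1(n,m)\to1\ \text{ if } m\gg(\log n)^{2+\varepsilon},\qquad \liminf_{n\to\infty} p_2(n,m)>0\ \text{ if } m\gg n^{\varepsilon}. \tag{1.1}
$$

These statements come from particular strategies. They leave open whether the conditions are necessary, what the optimal probability is, and what happens for $d\ge3$. To our knowledge, (1.1) has not been improved.

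More is known about related problems in which the ratio of the largest to the smallest speed is fixed. Gurel-Gurevich, Peres and Zeitouni [7] bounded the return probability of a walk on $\mathbb Z$ with controlled laziness between two powers of $n$. Armstrong and Zeitouni [3] found the exact power, up to constant factors, for uniformly elliptic controlled martingales. Their constants depend on the ellipticity ratio. Here that ratio is $m$, and the questions above concern $m\to\infty$.

The continuous counterpart of the problem leads to the equation

$$
\partial_s\Phi=\frac1{2d}\max\{\Delta\Phi,\;m\,\Delta\Phi\}, \tag{1.2}
$$

where $ms$ is the remaining time. This is Barenblatt's equation of elasto-plastic filtration. It has a positive self-similar solution that decays like $s^{-\alpha}$, with an anomalous exponent $\alpha=\alpha_d(m)$; see [4, 8], and [2] for general fully nonlinear equations. The corresponding problem of steering a time-changed diffusion into a small ball, with a fixed ratio of speeds, was studied by Clark [5].

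Our main result, Theorem 2.6, states that

$$
p_d(n,m)=\bigl(c_d(m)+o(1)\bigr)\Bigl(\frac mn\Bigr)^{\alpha_d(m)}\qquad\text{as } n/m\to\infty,\ \text{uniformly in } m\ge2,
$$

and identifies the limit of $c_d(m)$ as $m\to\infty$. We give three consequences. In each, $n\to\infty$ and $m=m_n$ is a sequence of integers with $2\le m\le n$.

**Corollary 1.1 (The line).** *Let $b_*=0.8540\ldots$ be the solution of*

$$
\int_0^1(e^{b_*\sigma}-1)\,\sigma^{-3/2}\,d\sigma=2 .
$$

*If $(\log n)/\sqrt m\to y\in[0,\infty]$, then*

$$
p_1(n,m)\to\exp\bigl(-y\sqrt{b_*/\pi}\bigr).
$$

*In particular, $p_1(n,m)\to1$ if and only if $m/(\log n)^2\to\infty$.*

**Corollary 1.2 (The plane).** *If $(\log n)/\log m\to y\in[1,\infty]$, then*

$$
p_2(n,m)\to e^{1-y}.
$$

Thus the second condition in (1.1) is necessary, and $p_2(n,m)\to1$ only when $m=n^{1-o(1)}$.

In higher dimensions, the natural benchmark is a clairvoyant walker, who sees all the steps of the underlying simple random walk $(S_k)$ in advance. Such a walker succeeds with probability

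$$
q_d(n,m):=\mathbb P_0\bigl[S_k=0\text{ for some }\lfloor n/m\rfloor\le k\le n\bigr].
$$

**Corollary 1.3 (Transient dimensions).** *Let $d\ge3$ and $\mu:=d/2-1$. If $m\to\infty$, $n/m\to\infty$ and $(m^{-1}\log m)^{\mu}\log n\to y\in[0,\infty]$, then*

$$
\frac{p_d(n,m)}{q_d(n,m)}\to\exp\Bigl(-\frac{\mu^{\mu}}{\Gamma(\mu)}\,y\Bigr).
$$

*In particular, the ratio tends to one if and only if $m\gg(\log n)^{2/(d-2)}\log\log n$.*

The proof compares the value function with perturbations of the self-similar solution of (1.2). From [3], which builds on [2], we take the device of multiplying that solution by a factor that converges as time grows, and adding a term with heavier tails. This is not enough when $m$ is large. A factor depending only on time gains an amount proportional to the duration of a step, while the lattice error is paid at every step, however short. We therefore add a correction depending on space, and prove derivative bounds for the profile that remain accurate as $m\to\infty$. The resulting barriers have constants depending only on $d$.

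Section 2 contains the precise statements and the proofs of the corollaries. Theorem 2.6 is proved in Section 3. The facts about the exponent and the profile on which it rests are proved in Section 4.

## 2. Setup and main results

### 2.1. Notation and the value function

We fix $d\ge1$ and put

$$
\nu:=d/2,\qquad \alpha_0:=(\nu-1)_+,\qquad r=r(x):=\nu|x|^2,\qquad L:=\frac1{2d}\Delta .
$$

On functions of $r$ we have $L=r\partial_r^2+\nu\partial_r$. Unless stated otherwise, $C$ and $c$ are positive constants that depend only on $d$ and may change from line to line. In particular, they do not depend on $m$.

Under $\mathbb P_x$, the process $(S_k)$ is simple random walk started at $x$. Its transition operator is $Pv(x)=\frac1{2d}\sum_{i,\pm}v(x\pm e_i)$. We use two classical sets of estimates. The first is the local limit theorem with its Gaussian bound [9, Chapter 2]: uniformly in $x$ having the parity of $k$,

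$$
\mathbb P_x[S_k=0]=2\Bigl(\frac{\nu}{\pi k}\Bigr)^{\nu}e^{-r/k}+o(k^{-\nu}),\qquad \mathbb P_x[S_k=0]\le Ck^{-\nu}e^{-cr/k}. \tag{2.1}
$$

The second concerns $\chi(j):=\mathbb P_0[S_i\ne0\text{ for }1\le i\le j]$; see [6, 9]. As $j\to\infty$,

$$
\chi(j)\asymp j^{-1/2}\ \ (d=1),\qquad \chi(j)\sim\frac{\pi}{\log j}\ \ (d=2),\qquad \chi(j)\to\chi_d>0\ \ (d\ge3). \tag{2.2}
$$

The walker learns nothing while standing still. A strategy may therefore be described by holding times $h_k\in\{1,\dots,m\}$, where $h_k$ is a function of $S_0,\dots,S_k$. With $T_k:=h_0+\dots+h_{k-1}$, the controlled walk is $W_t:=S_k$ for $T_k\le t<T_{k+1}$. We measure time in units of $m$, and always write $t=ms$.

**Definition 2.1 (The value function).** For $x\in\mathbb Z^d$ and $s\in\frac1m\mathbb N$, let $u(x,s)$ be the maximum of $\mathbb P_x[W_{ms}=0]$ over all strategies.

Thus $p_d(n,m)=u(0,n/m)$. Conditioning on the first step gives

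$$
u(x,s)=\max_{\theta\in\{1/m,\,2/m,\,\dots,\,1\}}Pu(x,s-\theta)\qquad\text{for } s\ge1. \tag{2.3}
$$

By time $t$, the walker has made between $\lfloor s\rfloor$ and $t$ steps. Hence $u\le q$, where

$$
q(x,s):=\mathbb P_x\bigl[S_k=0\text{ for some }\lfloor s\rfloor\le k\le t\bigr]=\sum_{k=\lfloor s\rfloor}^{t}\mathbb P_x[S_k=0]\,\chi(t-k). \tag{2.4}
$$

The last equality is the decomposition at the last visit to the origin.

We will use two simple schedules, both available for $m\ge2$.

- **(S1)** For $T\ge2$, the walker can arrange that its $T$th step, or instead its $(T-1)$st step, occurs exactly at time $T$.
- **(S2)** With $t\ge m$ units of time left, the walker can make $k=\lfloor t/m\rfloor$ steps so that exactly $m-1$ units remain after the last one. Indeed, $k\le t-m+1\le mk$.

### 2.2. The exponent and the profile

For $\alpha\in(\alpha_0,\nu)$, put $\beta:=\alpha+1-\nu\in(0,1)$ and

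$$
A(w):=\int_0^\infty\frac{(1+\sigma)^{\alpha}e^{-w\sigma}-1}{\sigma^{1+\beta}}\,d\sigma,\qquad
B(z):=\int_0^\infty\frac{(1-\sigma)_+^{\alpha}e^{z\sigma}-1}{\sigma^{1+\beta}}\,d\sigma .
$$

The function $A$ is strictly decreasing, with $A(0+)>0>A(\alpha)$. It thus has a unique zero $a=a(\alpha)\in(0,\alpha)$. The function $B$ increases strictly from $B(0)<0$ to $+\infty$, and has a unique zero $b=b(\alpha)>0$.

**Definition 2.2 (The exponent).** For $m>1$, let $\alpha_d(m)$ be the smallest $\alpha\in(\alpha_0,\nu)$ such that $b(\alpha)=m\,a(\alpha)$.

The next three propositions are proved in Section 4.

**Proposition 2.3.** *The exponent $\alpha_d(m)$ is well defined and decreasing in $m$. As $m\to\infty$,*

$$
\alpha_1(m)\sim\sqrt{\frac{b_*}{\pi m}},\qquad \frac1{\alpha_2(m)}=\log m-\log\log\log m-\gamma+o(1),
$$

*where $\gamma$ is Euler's constant, and*

$$
\alpha_d(m)-(\nu-1)\sim\frac1{\Gamma(\nu-1)}\Bigl(\frac{(\nu-1)\log m}{m}\Bigr)^{\nu-1}\qquad\text{for } d\ge3 .
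$$

From now until the end of Section 3, $m\ge2$ is an integer, $\alpha=\alpha_d(m)$ and $b=b(\alpha)$. We set

$$
\theta_*(z):=\begin{cases}1,& z\le b,\\ 1/m,& z>b.\end{cases}
$$

**Proposition 2.4.** *We have $b\ge\nu$. There is a positive decreasing function $\varphi\in C^2([0,\infty))$, smooth on $[0,b]$ and on $[b,\infty)$, with $\varphi(0)=1$ and*

$$
z\varphi''+\nu\varphi'+\theta_*(z)\,(z\varphi'+\alpha\varphi)=0. \tag{2.5}
$$

*The function $g:=-z\varphi'/\varphi$ satisfies*

$$
g\le\alpha\min\{1,z/\nu\}\ \text{ on }[0,b],\qquad g\ge\alpha\ \text{ on }[b,\infty). \tag{2.6}
$$

*With $w:=z/m$, we have, for $1\le j\le4$ and $z\ne b$,*

$$
|\varphi^{(j)}(z)|\le C\min\bigl\{1,\ \alpha(1+z/b)^{3/4}\bigr\}\Bigl(\frac{1+w}{1+z}\Bigr)^{j}\varphi(z), \tag{2.7}
$$

*and, for all $z\ge0$,*

$$
\varphi(z)\le Ce^{-w}\varphi(z\wedge m). \tag{2.8}
$$

**Proposition 2.5.** *Fix $K\ge1$. As $m\to\infty$, uniformly in $0\le z\le Km$,*

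$$
\varphi(z)\sim\operatorname{erfc}\bigl(\sqrt{z/m}\bigr)\ \ (d=1),\qquad \varphi(z)\sim\frac{F(z)}{F(0)}\ \ (d\ge2),
$$

*where $F(z):=\int_{1/m}^1e^{-z\tau}\tau^{\nu-2}\,d\tau$.*

### 2.3. Asymptotics of the value function

Define

$$
\kappa_1=\kappa_2:=1,\qquad \kappa_d:=\frac{\chi_d}{\nu-1}\Bigl(\frac\nu\pi\Bigr)^{\nu}\quad\text{for } d\ge3 .
$$

**Theorem 2.6.** *Let $d\ge1$.*

(i) *For every $m\ge2$, the limit*

$$
c_d(m):=\lim_{n\to\infty}(n/m)^{\alpha_d(m)}\,p_d(n,m)
$$

*exists and belongs to $(0,\infty)$.*

(ii) *If $m\to\infty$ and $n/m\to\infty$, at arbitrary rates, then*

$$
(n/m)^{\alpha_d(m)}\,p_d(n,m)\to\kappa_d .
$$

Together, the two statements imply that $c_d(m)\to\kappa_d$, and that the convergence in (i) is uniform in $m\ge2$ as $n/m\to\infty$.

**Remark 2.7.** Outside a final stretch of time, the lower bound in (ii) uses the following rule. On arriving at $x$ with time $t$ left, wait as long as allowed if $\nu|x|^2\le bt/m$, and step at once otherwise. A rule with such a parabolic boundary was proposed for the lazy walk in [7, Section 3].

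**Remark 2.8.** For $d=1$, the exponent $\alpha(1,\lambda)$ of [3] equals $\alpha_1(1/\lambda)$, by the uniqueness of the self-similar solution proved in [2]. It is therefore of order $\lambda^{1/2}$ as $\lambda\to0$. This agrees with the upper bound in [3, (1.11)], but shows that the lower bound stated there fails for $d=1$. We use neither bound.

*Proof of Corollaries 1.1 and 1.2.* Passing to subsequences, we may assume that each of $m$ and $n/m$ is either bounded or tends to infinity. If both tend to infinity, the claims follow from Theorem 2.6(ii) and Proposition 2.3. If $m$ is bounded, then $y=\infty$, and $p_d(n,m)\to0$ by Theorem 2.6(i).

If $n/m$ is bounded, we must show that $p_d(n,m)\to1$. By (S2), the walker can be at a bounded distance from the origin with $m-1$ units of time left. It then steps without pause until it hits the origin, and stays there. By recurrence, this succeeds with probability tending to one. $\square$

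*Proof of Corollary 1.3.* By (2.1), (2.2) and (2.4), we have $q_d(n,m)\sim\kappa_d(m/n)^{\nu-1}$. Here the terms with $k>n/2$ contribute $O(n^{1-\nu})$, which is negligible. Theorem 2.6(ii) now gives

$$
p_d(n,m)/q_d(n,m)\sim (m/n)^{\alpha_d(m)-(\nu-1)},
$$

and we conclude by Proposition 2.3. $\square$

## 3. Proof of Theorem 2.6

We use the variables

$$
z:=\frac rs,\qquad w:=\frac{r}{ms},\qquad \rho:=r+\frac{s}{100},
$$

and, for $\theta\in[1/m,1]$, the operators

$$
\mathcal L_\theta v:=Lv-\theta\,\partial_sv,\qquad \mathcal D_\theta v(x,s):=Pv(x,s-\theta)-v(x,s).
$$

We call $v$ a *supersolution* at $(x,s)$ if $\mathcal D_\theta v(x,s)\le0$ for every $\theta\in[1/m,1]$. We call it a *subsolution* there if $\mathcal D_{\theta_*(z)}v(x,s)\ge0$. Since a holding time can be as long as one unit of $s$, initial data must be given on a whole layer

$$
\mathcal T_N:=\bigl\{(x,s)\in\mathbb Z^d\times\tfrac1m\mathbb N:\ N\le s<N+1\bigr\},\qquad N\in\mathbb N .
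$$

**Lemma 3.1.** *Suppose that $v$ is a supersolution for $s\ge N+1$ and that $u\le v$ on $\mathcal T_N$. Then $u\le v$ for all $s\ge N$. The same holds for subsolutions, with the inequalities reversed.*

*Proof.* Let $e:=v-u$ in the first case and $e:=u-v$ in the second. By (2.3),

$$
e(x,s)\ge\min_{\theta\in\{1/m,\dots,1\}}Pe(x,s-\theta)\qquad\text{for } s\ge N+1. \tag{3.1}
$$

To see this, take the maximizer in (2.3) in the first case, and $\theta_*(z)$ in the second. Induction on $s$ gives $e\ge0$. $\square$

### 3.1. Barriers that are uniform in $m$

Let

$$
\Phi(x,s):=s^{-\alpha}\varphi(z).
$$

We have $s\,\partial_s\Phi=(g-\alpha)\Phi$, and (2.5) says that $L\Phi=\theta_*\partial_s\Phi$. By (2.6), for every $\theta\in[1/m,1]$,

$$
\mathcal L_\theta\Phi=(\theta_*-\theta)(g-\alpha)\,s^{-1}\Phi\le-(1-\theta)(\alpha-g)_+\,s^{-1}\Phi . \tag{3.2}
$$

Both sides of this inequality vanish when $\theta=\theta_*$.

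Errors will be measured against the envelope

$$
\Omega(x,s):=s^{-\alpha}\varphi(z\wedge m)\,(1+w)^{-\nu-1}\le s^{-\alpha}.
$$

By (2.8), and by the bound $|\varphi'|\le C\varphi/m$ on $[m,\infty)$ contained in (2.7),

$$
(1+w)^4\,\Phi\le C\,\Omega\ \text{ everywhere},\qquad \Omega\le C(K)\,\Phi\ \text{ on }\{w\le K\}. \tag{3.3}
$$

We now define the correction. Put $\delta:=1/8$ and

$$
f:=\alpha\rho^{-\delta}+\Lambda s^{-\delta},\qquad \Psi:=\varphi(m)\,s^{-\alpha-\delta}(1+w)^{-\nu-1},\qquad H:=\Psi-f\Phi,
$$

where $\Lambda$ is chosen in the next lemma. Note that $\Psi\le s^{-\delta}\Omega$, with equality when $w\ge1$.

**Lemma 3.2.** *There is $\Lambda=\Lambda(d)>0$ such that, for all $x\in\mathbb R^d$, $s\ge1$ and $\theta\in[1/m,1]$,*

$$
\mathcal L_\theta H+f\mathcal L_\theta\Phi\le-c\bigl(\alpha\rho^{-1-\delta}+\theta s^{-1-\delta}\bigr)\Omega+C(1-\theta)(\alpha-g)_+\,s^{-1-\delta}\Phi . \tag{3.4}
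$$

*Proof.* The constants in Steps 1 and 2 do not depend on $\Lambda$.

*Step 1.* We treat the term $f\Phi$. Since $r\partial_r\Phi=-g\Phi$,

$$
\mathcal L_\theta(f\Phi)-f\mathcal L_\theta\Phi=\bigl(rf_{rr}+(\nu-2g)f_r-\theta f_s\bigr)\Phi\ge\delta\bigl(\alpha Q\rho^{-1-\delta}+\Lambda\theta s^{-1-\delta}\bigr)\Phi,
$$

where

$$
Q:=2g+(1+\delta)\frac r\rho-\nu .
$$

If $z\ge\nu/2$, then $z\ge1/4$, so $(1+\delta)r/\rho\ge1+\delta/2$. As $2\alpha+1-\nu=\alpha+\beta>0$, we get $Q\ge\delta/2-2(\alpha-g)_+$. If $z<\nu/2$, then $Q\ge-\nu$, and (2.6) gives $\alpha\le2(\alpha-g)_+$. In both cases,

$$
\alpha Q\ge\tfrac12\alpha\delta-C(\alpha-g)_+ .
$$

Using $\rho\ge s/100$ and $(\alpha-g)_+\le(1-\theta)(\alpha-g)_++\nu\theta$, we obtain

$$
\mathcal L_\theta(f\Phi)-f\mathcal L_\theta\Phi\ge\Bigl(c\alpha\rho^{-1-\delta}+(\delta\Lambda-C)\theta s^{-1-\delta}-C(1-\theta)(\alpha-g)_+s^{-1-\delta}\Bigr)\Phi . \tag{3.5}
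$$

*Step 2.* We treat $\Psi$. Direct computation gives

$$
s\,\partial_s\Psi=\Bigl(\frac{(\nu+1)w}{1+w}-\alpha-\delta\Bigr)\Psi,\qquad L\Psi\le\frac{C\,\Psi}{ms(1+w)} .
$$

Since $1/m\le\theta$ and $\alpha<\nu$,

$$
\mathcal L_\theta\Psi\le\theta s^{-1}\Bigl(-\frac78+\frac C{1+w}\Bigr)\Psi .
$$

By (3.3), there is therefore $K_0=K_0(d)\ge1$ such that

$$
\mathcal L_\theta\Psi\le\begin{cases}C\theta s^{-1-\delta}\Phi,& w\le K_0,\\[2pt] -\frac12\theta s^{-1-\delta}\Omega,& w>K_0.\end{cases} \tag{3.6}
$$

*Step 3.* We subtract (3.5) from (3.6), with $\Lambda$ so large that $\delta\Lambda-1$ exceeds the sum of the constants $C$ in these two displays. On $\{w\le K_0\}$ this gives (3.4), because $\Omega\le C\Phi$ there. On $\{w>K_0\}$ we have $\rho\ge ms$, so that $\alpha\rho^{-1-\delta}\le\nu\theta s^{-1-\delta}$, and (3.4) follows again. $\square$

With $\Lambda$ fixed, we have

$$
f\le Cs^{-\delta},\qquad |H|\le Cs^{-\delta}\Omega . \tag{3.7}
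$$

The next lemma shows that the discretization error has the same form as the gain in (3.4), with better powers. The factor $\alpha$ matters here, since it tends to zero as $m\to\infty$ when $d\le2$.

**Lemma 3.3.** *For $v\in\{\Phi,H\}$, $x\in\mathbb R^d$, $s\ge2$ and $\theta\in[1/m,1]$,*

$$
|\mathcal D_\theta v-\mathcal L_\theta v|\le C\bigl(\alpha\rho^{-5/4}+\theta s^{-5/4}\bigr)\Omega .
$$

*Proof.* On the set $\{(x',s'):|x'-x|\le1,\ s-1\le s'\le s\}$, each of $s$, $\rho$, $1+z$ and $1+w$ varies by at most a factor $C$. The same is true of $\Omega$, because $|(\log\varphi)'|\le C/(1+z)$ on $[0,m]$ by (2.7). We may thus evaluate all bounds at $(x,s)$.

*Step 1.* We estimate derivatives. Let $i+k\le4$. Away from $\{z=b\}$, the chain rule gives

$$
|\partial_s^i\nabla^k\Phi|\le Cs^{-\alpha-i-k/2}\sum_{k/2\le j\le i+k}z^{j-k/2}|\varphi^{(j)}(z)| .
$$

By (2.7) and (3.3),

$$
|\partial_s^i\nabla^k\Phi|\le Cs^{-i}\rho^{-k/2}\Omega,\qquad |\nabla^k\Phi|\le C\alpha(1+z/b)^{3/4}\rho^{-k/2}\Omega\quad(k\ge1). \tag{3.8}
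$$

The first bound in (3.8) also holds with $s^{-\delta}\Phi$ or $\rho^{-\delta}\Phi$ in place of $\Phi$. Moreover,

$$
|\partial_s^i\nabla^k\Psi|\le Cs^{-i}(ms+r)^{-k/2}\Omega . \tag{3.9}
$$

All of these functions are $C^2$, with locally Lipschitz second derivatives.

*Step 2.* We write

$$
\begin{aligned}
\mathcal D_\theta v-\mathcal L_\theta v={}&(Pv-v-Lv)(x,s-\theta)+\bigl[Lv(x,s-\theta)-Lv(x,s)\bigr]\\
&+\bigl[v(x,s-\theta)-v(x,s)+\theta\,\partial_sv(x,s)\bigr].
\end{aligned}
$$

By Step 1, the two brackets are bounded in absolute value by $C\theta s^{-2}\Omega$.

By Taylor's formula, $|Pv-v-Lv|\le C\sup|\nabla^3v|$, where the supremum is over the closed unit ball around $x$. If $v$ is smooth in that ball, the symmetry of the steps also gives the bound $C\sup|\nabla^4v|$.

Consider $v=\Phi$. If the ball meets $\{z=b\}$ at time $s-\theta$, then $1+z/b\le C$, and the third-order bound with (3.8) gives $C\alpha\rho^{-3/2}\Omega$. Otherwise we use the fourth-order bound and $1+z/b\le C\rho$, which give $C\alpha\rho^{-5/4}\Omega$.

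The same estimates apply to $\Lambda s^{-\delta}\Phi$. For the other two terms of $H$, the third-order bound suffices. It gives $C\alpha\rho^{-3/2}\Omega$ for $\alpha\rho^{-\delta}\Phi$. By (3.9), it gives $C(ms)^{-3/2}\Omega\le C\theta s^{-3/2}\Omega$ for $\Psi$. $\square$

For $M\ge1$, our barriers are

$$
V_M^{\pm}:=\Phi\pm MH=(1\mp Mf)\Phi\pm M\Psi .
$$

**Lemma 3.4.** *There is $\varepsilon_0=\varepsilon_0(d)\in(0,1/2)$ with the following property. If $M\ge1$ and $Ms^{-\delta}\le\varepsilon_0$, then at every point $(x,s)$ we have $Mf\le1/2$, the function $V_M^+$ is a supersolution, and $V_M^-$ is a subsolution. Moreover,*

$$
V_M^-(x,s)\le0\qquad\text{if } w\ge C+2\log(s^\delta/M). \tag{3.10}
$$

*Proof.* The bound on $Mf$ follows from (3.7). Put $R:=(\alpha\rho^{-1-\delta}+\theta s^{-1-\delta})\Omega$. By (3.2) and (3.4), for small $\varepsilon_0$,

$$
\begin{aligned}
\mathcal L_\theta V_M^+&=(1-Mf)\mathcal L_\theta\Phi+M(\mathcal L_\theta H+f\mathcal L_\theta\Phi)\\
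&\le\bigl(-\tfrac12+C\varepsilon_0\bigr)(1-\theta)(\alpha-g)_+s^{-1}\Phi-cMR\le-cMR .
\end{aligned}
$$

For $\theta=\theta_*$, both $\mathcal L_\theta\Phi$ and the last term of (3.4) vanish, so that $\mathcal L_{\theta_*}V_M^-\ge cMR$. Since $5/4=1+2\delta$, Lemma 3.3 gives

$$
|\mathcal D_\theta V_M^\pm-\mathcal L_\theta V_M^\pm|\le CMs^{-\delta}R\le C\varepsilon_0MR .
$$

For small $\varepsilon_0$, the signs are therefore preserved when $\mathcal L_\theta$ is replaced by $\mathcal D_\theta$.

Finally, $V_M^-\le2\Phi-M\Psi$, and (2.8) gives $\Phi\le Cs^\delta e^{-w/2}\Psi$ for $w\ge1$. This proves (3.10). $\square$

### 3.2. The limit $m\to\infty$

To start the comparison, we need to know $u$ on one layer. When $m$ is large and $s$ is bounded, the walker loses almost nothing by not knowing the future, so $u$ can be computed from (2.4).

**Lemma 3.5.** *For every $K\ge1$,*

$$
\lim_{N\to\infty}\ \limsup_{m\to\infty}\ \sup_{\mathcal T_N\cap\{w\le K\}}\Bigl|\frac u\Phi-\kappa_d\Bigr|=0. \tag{3.11}
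$$

*Moreover, for every $N\ge1$ and all $m\ge m_0(d,N)$,*

$$
u\le C\varphi(m)\,s^{-\alpha}e^{-cw}\qquad\text{on }\mathcal T_N\cap\{w\ge1\}. \tag{3.12}
$$

*Proof.* For fixed $N\ge1$, we have $s^{\alpha-\alpha_0}\to1$ uniformly on $\mathcal T_N$ as $m\to\infty$.

*Step 1.* We show that $u=(1-o(1))\,q$ uniformly on $\mathcal T_N$, as $m\to\infty$ with $N$ fixed. Let $D:=\{y\in\mathbb Z^d:|y|_1\le N\}$ and

$$
\tau:=\min\{k\ge0:S_k\in D\},\qquad \sigma:=\min\{k\ge N:S_k=0\}.
$$

Then $q=\mathbb P_x[\sigma\le t]$. We also have $\sigma\ge\tau+N$, because either $\tau=0$ or $|S_\tau|_1=N$.

Consider the following strategy. The walker steps without pause until time $\tau$. If at least $m$ units of time remain, it uses (S2) to reduce them to $m-1$, which takes at most $N$ steps. It then steps without pause until it is at the origin, and stays there. This succeeds on the event $\{\sigma\le t,\ \sigma<\tau+m\}$. By the strong Markov property,

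$$
q-u\le\mathbb P_x[\tau\le t-m]\ \max_{y\in D}\mathbb P_y[m\le\sigma<\infty].
$$

The maximum tends to zero as $m\to\infty$. From any point of $D$ there is a path to the origin of length $N$ or $N+1$. Hence $\mathbb P_x[\tau\le t-m]\le(2d)^{N+1}q$ for $m>N$, and the claim follows.

*Step 2.* We prove (3.11). For $d=1$, condition on the first $N$ steps. The reflection principle and the central limit theorem give $q=\operatorname{erfc}(\sqrt w)+o(1)$ uniformly on $\mathcal T_N$. Step 1 and Proposition 2.5 then yield (3.11).

Let $d\ge2$ and $w\le K$. Taking the geometric mean of the two error bounds supplied by (2.1), we may write the error in the local limit theorem as $o(k^{-\nu})e^{-cr/k}$, with a small $c>0$. We sum over $k$ of the appropriate parity, compare with an integral, and substitute $k=s/\tau$. This gives, for large $m$,

$$
\sum_{k=N}^{t}\mathbb P_x[S_k=0]=s^{1-\nu}\Bigl(\Bigl(\frac\nu\pi\Bigr)^\nu F(z)+O(\epsilon_N)F(cz)\Bigr), \tag{3.13}
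$$

where $\epsilon_N\to0$ as $N\to\infty$.

Integrating over $[1/m,2/m]$ only, we see that $F(z)\ge c(K)m^{1-\nu}$. A change of variables then gives

$$
F(cz)\le CF(z)+Cm^{1-\nu}\le C(K)F(z).
$$

So the relative error in (3.13) is at most $C(K)\epsilon_N$, and the main term is at least $c(K)t^{1-\nu}$.

In (2.4), the terms with $t-k<t/(\log t)^2$ contribute at most $Ct^{1-\nu}/(\log t)^2$. This is $o(\chi(t)t^{1-\nu})$. For the other terms, $\chi(t-k)\sim\chi(t)$ by (2.2). Finally, as $m\to\infty$ with $N$ fixed,

$$
\chi(t)\Bigl(\frac\nu\pi\Bigr)^\nu F(0)\to\kappa_d ,
$$

because $F(0)=\log m$ for $d=2$ and $F(0)\to1/(\nu-1)$ for $d\ge3$. We conclude that

$$
q=\bigl(\kappa_d+O_K(\epsilon_N)+o(1)\bigr)\,s^{1-\nu}\,\frac{F(z)}{F(0)} .
$$

Step 1 and Proposition 2.5 now give (3.11).

*Step 3.* We prove (3.12). If $w\ge1$ and $1\le k\le t$, then (2.1) gives $\mathbb P_x[S_k=0]\le Ct^{-\nu}e^{-cw}$. By (2.2), we have $\sum_{j\le t}\chi(j)\le Ct\chi(t)$ in every dimension. Therefore

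$$
u\le q\le Ct^{1-\nu}\chi(t)\,e^{-cw}.
$$

For large $m$, Proposition 2.5 bounds $\varphi(m)$ below by $c$ if $d=1$, by $c/\log m$ if $d=2$, and by $cm^{1-\nu}$ if $d\ge3$. In each case, $t^{1-\nu}\chi(t)\le C\varphi(m)s^{-\alpha}$ on $\mathcal T_N$ once $m\ge m_0(d,N)$. $\square$

*Proof of Theorem 2.6(ii).* Fix a small $\varepsilon\in(0,\varepsilon_0)$. We will choose $K$, then $N$, and then take $m$ large. Put $M:=\varepsilon N^\delta$, which is at least $1$ for large $N$. On $\mathcal T_N$ we have $\varepsilon/2\le Ms^{-\delta}\le\varepsilon$, and hence

$$
Mf\le C\varepsilon,\qquad V_M^+\ge M\Psi\ge\tfrac12\varepsilon\,\varphi(m)s^{-\alpha}(1+w)^{-\nu-1}.
$$

By (3.10) and (3.12), there is $K=K(d,\varepsilon)$ such that, for $m\ge m_0(d,N)$,

$$
V_M^-\le0\le u\le\kappa_dV_M^+\qquad\text{on }\mathcal T_N\cap\{w\ge K\}.
$$

By (3.11), we can fix $N$ so that $|u/\Phi-\kappa_d|\le\varepsilon$ on $\mathcal T_N\cap\{w\le K\}$ for all large $m$. On this set, $V_M^-\le(1+C\varepsilon)\Phi$ and $V_M^+\ge(1-C\varepsilon)\Phi$. Thus, for all large $m$,

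$$
(1-C\varepsilon)\kappa_dV_M^-\le u\le(1+C\varepsilon)\kappa_dV_M^+\qquad\text{on }\mathcal T_N .
$$

By Lemmas 3.1 and 3.4, these inequalities hold for all $s\ge N$. At $x=0$, (3.7) gives $|s^\alpha V_M^\pm-1|\le C\varepsilon$. Hence $|s^\alpha u(0,s)-\kappa_d|\le C\varepsilon$ for all $s\ge N$ and all large $m$. $\square$

### 3.3. Fixed $m$

In this subsection, constants may depend on $m$. We use a discrete form of the strong maximum principle to show that the best constants in the upper and lower bounds coincide. Arguments of this kind are familiar in the continuous setting; see [2].

*Proof of Theorem 2.6(i).* Define

$$
\begin{aligned}
\ell^-&:=\sup\{\ell>0:\ \text{for some } M\ge1,\ u\ge\ell V_M^-\text{ for all large } s \text{ and all } x\},\\
\ell^+&:=\inf\{\ell>0:\ \text{for some } M\ge1,\ u\le\ell V_M^+\text{ for all large } s \text{ and all } x\}.
\end{aligned}
$$

*Step 1.* We show that

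$$
0<\ell^-\le\liminf_{s\to\infty}s^\alpha u(0,s)\le\limsup_{s\to\infty}s^\alpha u(0,s)\le\ell^+<\infty . \tag{3.14}
$$

Take $N$ large. On $\mathcal T_N$, the function $u$ has finite support and $V_1^+>0$. Lemmas 3.1 and 3.4 give $\ell^+<\infty$ and, by (3.7),

$$
\sup_xu(x,s)\le Cs^{-\alpha}. \tag{3.15}
$$

By (3.10), the set $\mathcal T_N\cap\{V_1^->0\}$ is finite, and $|x|\le C\sqrt{N\log N}$ on it. In particular, $|x|_1\le t-1$ there, so $u>0$ there by (S1). The same two lemmas give $\ell^->0$. The remaining inequalities in (3.14) follow from (3.7).

*Step 2.* We prove a continuity estimate. Let $\varepsilon\in(0,1/4)$ and let $N$ be large. If $|x|,|y|\le\varepsilon\sqrt N$, $s,s'\in[N,3N]$ and $1\le s-s'\le2\varepsilon N$, we claim that

$$
u(x,s)\ge u(y,s')-C\sqrt\varepsilon\,N^{-\alpha}. \tag{3.16}
$$

First, for any lattice points $y,y'$ of the same parity,

$$
|u(y,s')-u(y',s')|\le C|y-y'|\,N^{-1/2-\alpha}. \tag{3.17}
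$$

It suffices to check this when $|y-y'|_1=2$. Reflection in the hyperplane bisecting $y$ and $y'$ then preserves the lattice. Couple the two walks by this reflection until they meet, and let them move together afterward. They fail to meet within $\lfloor N/2\rfloor$ steps with probability at most $CN^{-1/2}$.

During these steps, give both walks the holding times that are optimal for the first. By (2.3), $u$ is a martingale along the first walk and a supermartingale along the second. The time coordinate remains at least $N/2$, so (3.15) bounds $u(y,s')-u(y',s')$ by $CN^{-1/2-\alpha}$. Exchanging $y$ and $y'$ gives (3.17).

Now put $T:=m(s-s')$, and choose $k\in\{T-1,T\}$ so that, under $\mathbb P_x$, the point $S_k$ has the parity of $y$. By (S1), $u(x,s)\ge\mathbb E_x[u(S_k,s')]$. Since $\mathbb E_x|S_k-y|\le C\sqrt{\varepsilon N}$, (3.16) follows from (3.17).

*Step 3.* We show that positivity spreads. Suppose that $e\ge0$ for $s\ge N$, and that $e$ satisfies (3.1). Suppose also that, for some $\omega>0$ and some integer $N'\in[N,3N]$,

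$$
e\ge\omega s^{-\alpha}\qquad\text{on }\mathcal T_{N'}\cap\{|x|\le\varepsilon\sqrt N\}.
$$

Put $M':=\varepsilon_0(4N)^\delta$. We claim that there is $\eta=\eta(d,m,\varepsilon,\omega)>0$ such that, for large $N$,

$$
e\ge\eta\,(V_{M'}^-)_+\qquad\text{on }\mathcal T_{4N}. \tag{3.18}
$$

On $\mathcal T_{4N}$ we have $V_{M'}^-\le2N^{-\alpha}$, and by (3.10), $V_{M'}^-\le0$ unless $|x|\le C\sqrt N$. Start the walk at a point of $\mathcal T_{4N}$ with $|x|\le C\sqrt N$, and use the holding times that attain the minimum in (3.1). Then $e$ is a nonnegative supermartingale until the process enters $\mathcal T_{N'}$. This takes between $N-1$ and $4mN$ steps. By the invariance principle,

$$
\mathbb P_x\bigl[|S_k|\le\varepsilon\sqrt N\text{ for all } N-1\le k\le4mN\bigr]\ge c(\varepsilon)>0
$$

for large $N$, uniformly in such $x$. Thus $e\ge c(\varepsilon)\,\omega\,(4N)^{-\alpha}$ at the starting point, which proves (3.18).

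*Step 4.* Suppose, for a contradiction, that $\omega:=(\ell^+-\ell^-)/8>0$. At least one of the inequalities

$$
(2N)^\alpha u(0,2N)\ge\ell^-+4\omega,\qquad (2N)^\alpha u(0,2N)\le\ell^+-4\omega
$$

holds for infinitely many $N$. Fix $\varepsilon$ small, depending only on $d$, $m$, $\omega$ and $\ell^+$.

Assume that the first inequality holds infinitely often. Let $(\ell,M)$ be any pair allowed in the definition of $\ell^-$, and put $e:=u-\ell V_M^-$. For a large such $N$, let $N':=2N+\lfloor\varepsilon N\rfloor$. By (3.16),

$$
s^\alpha u\ge\ell^-+3\omega\qquad\text{on }\mathcal T_{N'}\cap\{|x|\le\varepsilon\sqrt N\}.
$$

By (3.7), we have $s^\alpha\ell V_M^-\le\ell^-+\omega$ there. Step 3 therefore applies, and gives on $\mathcal T_{4N}$

$$
u\ge\ell V_M^-+\eta V_{M'}^-=(\ell+\eta)V_{M''}^-,\qquad M'':=\frac{\ell M+\eta M'}{\ell+\eta}\in[1,M'] .
$$

By Lemmas 3.1 and 3.4, this inequality holds for all $s\ge4N$. Hence $\ell+\eta\le\ell^-$. As $\eta$ does not depend on $(\ell,M)$, this contradicts the definition of $\ell^-$.

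Assume instead that the second inequality holds infinitely often. Let $(\ell,M)$ be allowed in the definition of $\ell^+$, and put $e:=\ell V_M^+-u$ and $N':=2N-\lfloor\varepsilon N\rfloor$. On $\mathcal T_{N'}\cap\{|x|\le\varepsilon\sqrt N\}$, (3.16) gives $s^\alpha u\le\ell^+-3\omega$. Since $\varphi(0)=1$ and $\varepsilon$ is small, we also have $s^\alpha\ell V_M^+\ge\ell^+-\omega$ there for large $N$. We apply Step 3, where we may assume that $\eta\le\ell^+/3$. On $\mathcal T_{4N}$ we obtain

$$
u\le\ell V_M^+-\eta V_{M'}^-=(\ell-\eta)V_{M''}^+,\qquad M'':=\frac{\ell M+\eta M'}{\ell-\eta}.
$$

For large $N$, we have $1\le M''\le\frac32M+\frac12M'\le M'$. The inequality again extends to all $s\ge4N$. Hence $\ell-\eta\ge\ell^+$, which contradicts the definition of $\ell^+$.

Therefore $\ell^-=\ell^+$, and (3.14) completes the proof. $\square$

## 4. The self-similar profile

It remains to prove Propositions 2.3–2.5. The construction of the profile by joining two confluent hypergeometric functions is classical; see [4] and, for general $d$, [10]. We carry it out in a form that gives bounds uniform in $m$.

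### 4.1. Estimating the exponent: Proof of Proposition 2.3

*Step 1.* We find the behavior of $a$ and $b$ as $\alpha\downarrow\alpha_0$. The equation $B(b)=0$ reads

$$
\int_0^1\frac{(1-\sigma)^\alpha e^{b\sigma}-1}{\sigma^{1+\beta}}\,d\sigma=\frac1\beta . \tag{4.1}
$$

Let $d=1$, so that $\alpha\to0$ and $\beta=\frac12+\alpha$. Then (4.1) gives $b\to b_*$. The equation $A(a)=0$ can be written as

$$
\int_0^\infty\frac{(1+\sigma)^\alpha-1}{\sigma^{1+\beta}}\,e^{-a\sigma}\,d\sigma=\int_0^\infty\frac{1-e^{-a\sigma}}{\sigma^{1+\beta}}\,d\sigma=\frac{\Gamma(1-\beta)}{\beta}\,a^\beta .
$$

Since $a<\alpha\to0$, dominated convergence shows that the left side is asymptotic to

$$
\alpha\int_0^\infty\sigma^{-3/2}\log(1+\sigma)\,d\sigma=2\pi\alpha .
$$

Hence $a^{1/2+\alpha}\sim\sqrt\pi\,\alpha$. This implies $a^\alpha\to1$, so that

$$
a\sim\pi\alpha^2,\qquad b\to b_*\qquad(d=1). \tag{4.2}
$$

Let $d\ge2$, so that $\beta\to0$. Then (4.1) forces $b\to\infty$, and its left side is $e^{b+o(b)}$. Thus

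$$
b\sim\log(1/\beta). \tag{4.3}
$$

Splitting the integral $A(a)$ at $\sigma=1$ and using $a<\alpha$, we find

$$
\int_1^\infty\sigma^{\nu-2}(1+1/\sigma)^\alpha e^{-a\sigma}\,d\sigma=\frac1\beta+O(\alpha).
$$

It follows that $a\to0$, and then that

$$
\frac1\beta=\log\frac1a-\gamma+o(1)\ \ (d=2),\qquad \frac1\beta\sim\Gamma(\nu-1)\,a^{1-\nu}\ \ (d\ge3). \tag{4.4}
$$

In every dimension, $b/a\to\infty$ as $\alpha\downarrow\alpha_0$.

*Step 2.* The functions $A$ and $B$ are strictly monotone and depend continuously on $\alpha$, so $a$ and $b$ are continuous in $\alpha$. As $\alpha\uparrow\nu$, we have $\beta\uparrow1$ and

$$
(1-\beta)A(w)\to\nu-w,\qquad (1-\beta)B(z)\to z-\nu .
$$

Hence $a,b\to\nu$ and $b/a\to1$. By the intermediate value theorem, $\alpha_d(m)$ is well defined and decreasing in $m$. It tends to $\alpha_0$ as $m\to\infty$, because $b/a$ is bounded away from that endpoint.

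We may therefore substitute $a=b/m$ in Step 1. For $d=1$, (4.2) gives the claim. For $d=2$, we have $\beta=\alpha$, and (4.3) and (4.4) give $1/\alpha\sim\log m$ and $b\sim\log\log m$. For $d\ge3$, they give $b\sim(\nu-1)\log m$. Inserting these values of $b$ into (4.4) completes the proof. $\square$

### 4.2. Construction and derivative bounds: Proof of Proposition 2.4

*Step 1.* We construct $\varphi$. Let $k(\tau):=\tau^{\alpha-1}|1-\tau|^{-\beta}$ and

$$
I(z):=\int_0^1e^{-z\tau}k(\tau)\,d\tau,\qquad J(w):=\int_1^\infty e^{-w\tau}k(\tau)\,d\tau .
$$

We have

$$
\frac{d}{d\tau}\bigl(e^{-z\tau}\tau(1-\tau)k(\tau)\bigr)=e^{-z\tau}k(\tau)\,(z\tau^2-z\tau-\nu\tau+\alpha).
$$

Integrating in $\tau$ shows that $I$ and $J$ both solve $zy''+\nu y'+zy'+\alpha y=0$.

Next, $(\alpha-z\tau)e^{-z\tau}\tau^{\alpha-1}$ is the $\tau$-derivative of $\tau^\alpha e^{-z\tau}-e^{-z}$. An integration by parts therefore gives

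$$
\alpha I(z)+zI'(z)=-\beta e^{-z}B(z),\qquad \alpha J(w)+wJ'(w)=\beta e^{-w}A(w). \tag{4.5}
$$

Recalling that $b=ma$, we define

$$
\varphi(z):=\frac{I(z)}{I(0)}\quad(z\le b),\qquad \varphi(z):=\varphi(b)\,\frac{J(z/m)}{J(a)}\quad(z\ge b).
$$

This function is positive and decreasing, and it satisfies (2.5) on each side of $b$. By (4.5), we have $g\le\alpha$ on $[0,b]$ and $g\ge\alpha$ on $[b,\infty)$, and both one-sided values of $g$ at $b$ equal $\alpha$. Hence $\varphi$ is $C^1$. By (2.5), both one-sided second derivatives at $b$ equal $-\nu\varphi'(b)/b$, so $\varphi$ is $C^2$.

*Step 2.* We consider $z\le b$. The ratio $g(z)/z$ is the mean of $\tau$ under the density proportional to $e^{-z\tau}k(\tau)$ on $(0,1)$. This mean decreases in $z$. At $z=0$ it is the mean $\alpha/\nu$ of the beta distribution with parameters $\alpha$ and $1-\beta$. This completes the proof of (2.6), and $g(b)=\alpha$ gives $b\ge\nu$.

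Since $\alpha\le\alpha_d(2)<\nu$, we have $1-\beta\ge c$. Splitting the integral at $\tau=1/2$ gives

$$
|I^{(j)}(z)|\le C(1+z)^{-\alpha-j}\qquad(1\le j\le4).
$$

Integrating over $(0,(1+z)^{-1})$ gives $I(z)\ge(e\alpha)^{-1}(1+z)^{-\alpha}$. Therefore $|\varphi^{(j)}|\le C\alpha(1+z)^{-j}\varphi$, which proves (2.7) for $z<b$.

*Step 3.* We consider $z\ge b$. For $j\ge0$, the number $|J^{(j+1)}(w)/J^{(j)}(w)|-1$ is the mean of $\sigma>0$ under the density proportional to

$$
e^{-w\sigma}(1+\sigma)^{\alpha+j-1}\sigma^{-\beta}.
$$

This density is $e^{-w\sigma}\sigma^{\nu+j}$ times a decreasing function, so its mean is at most $(\nu+j+1)/w$. It follows that

$$
w\le g\le C(1+w),\qquad |\varphi^{(j)}|\le C\,\frac gz\Bigl(\frac{1+w}{z}\Bigr)^{j-1}\varphi\quad(1\le j\le4). \tag{4.6}
$$

By (2.5) and $g\ge\alpha$,

$$
zg'=g(g+1-\nu)+w(\alpha-g)\le g\bigl(g+\tfrac12\bigr).
$$

Thus $zg'\le\frac34g$ as long as $g\le\frac14$. Since $g(b)=\alpha$, we get $g(z)\le\alpha(z/b)^{3/4}$ whenever the right side is less than $\frac14$. Together with (4.6), this gives

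$$
g\le C\min\bigl\{1,\alpha(z/b)^{3/4}\bigr\}(1+w)
$$

for all $z\ge b$. As $z\ge b\ge\frac12$, (2.7) now follows from (4.6).

Finally, $g\ge w$ says that $(\log\varphi)'\le-1/m$ on $[b,\infty)$. Since $b=ma\le m\nu$ and $\varphi$ is decreasing, (2.8) follows. $\square$

### 4.3. The profile for large $m$: Proof of Proposition 2.5

Let $d=1$. Then $\alpha\to0$ and $b$ is bounded, so (2.6) shows that $\varphi\to1$ uniformly on $[0,b]$. Also, uniformly in $w\ge0$,

$$
J(w)=\int_1^\infty e^{-w\tau}\tau^{-3/2}(1-1/\tau)^{-\beta}\,d\tau\ \longrightarrow\ \int_1^\infty\frac{e^{-w\tau}}{\tau\sqrt{\tau-1}}\,d\tau=\pi\operatorname{erfc}(\sqrt w).
$$

Since $a\to0$, this proves the claim.

Let $d\ge2$. By Section 4.1, we have $\beta\to0$, $b\to\infty$, $\beta\log b\to0$ and $b=O(\log m)$.

Consider first $z\le b$. For $d=2$, (2.6) gives $-\log\varphi(z)\le\alpha(1+\log b)\to0$. At the same time, $F(z)=\log m-O(\log b)\sim F(0)$, as required.

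For $d\ge3$, the substitution $\tau=\sigma/(1+z)$ gives

$$
(1+z)^\alpha I(z)=\int_0^{1+z}e^{-\sigma z/(1+z)}\,\sigma^{\nu-2+\beta}\Bigl(1-\frac{\sigma}{1+z}\Bigr)^{-\beta}d\sigma .
$$

The exponential is at most $e^{1-\sigma}$. Uniformly in $z\ge0$ and $0\le\beta\le\frac12$, the integral is therefore bounded below and has a bounded derivative in $\beta$. Since $(1+b)^\beta\to1$ and $b/m\to0$, we obtain

$$
I(z)\sim\int_0^1e^{-z\tau}\tau^{\nu-2}\,d\tau\sim F(z)
$$

uniformly in $z\le b$. This proves the claim on $[0,b]$.

Consider next $b\le z\le Km$, for any $d\ge2$. The ratio

$$
J(w)\Big/\int_1^\infty e^{-w\tau}\tau^{\nu-2}\,d\tau
$$

is an average of the decreasing function $(1-1/\tau)^{-\beta}\ge1$. It thus lies between $1$ and its value at $w=K$, and the latter tends to $1$. Hence, uniformly in this range,

$$
J(z/m)\sim m^{\nu-1}\int_{1/m}^\infty e^{-z\tau}\tau^{\nu-2}\,d\tau\sim m^{\nu-1}F(z).
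$$

For the last step, the integral over $(1,\infty)$ is at most $Ce^{-z}$, while $F(z)\ge ce^{-z/2}$ and $z\ge b\to\infty$. We conclude that $\varphi(z)/\varphi(b)\sim F(z)/F(b)$. Combined with the result at $z=b$, this completes the proof. $\square$
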